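# The freezing transition of random heteropolymers with correlated sequences in a solvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice heteropolymers with aperiodic Markovian sequences on the Bethe lattice, at any density below close packing. We prove that the freezing of liquid conformations is decided by the sign of $\Gamma=\beta(2u-\mu)$, where $u$ and $\mu$ are the energy per monomer and the chemical potential of the liquid. For $\Gamma>0$ a typical conformation unfolds with no extensive free energy barrier. For $\Gamma<0$ it is trapped in a state of zero internal entropy. The criterion holds for every connectivity and alphabet, and it does not involve the sequence correlations.

For weakly correlated polyampholytes with six neighbors per site, allowing a vanishing fraction of broken bonds, we also prove that the liquid free energy is exact on both sides of the transition. The free chain then freezes at $0.930<\beta_f<0.936$, well before the value $1.23$ estimated from the cavity method.

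## I. Introduction

The glass transition of heteropolymers is a long-standing reference point for the theory of protein folding. Replica calculations for random bonds [3] and for uncorrelated copolymers [4] predict an abrupt freezing, as in the random energy model. Müller, Mézard and Montanari [1,2] treated sequence correlations and the solvent together, using the cavity method on the Bethe lattice. They predicted three dense phases: a liquid, a soft glass and a frozen glass.

In their work the onset of the soft glass follows from a closed formula, while the onset of the frozen glass is found numerically, for sequences of period 20. For a free chain with six neighbors per site they obtained $\beta_d=1.23\pm0.03$, almost independently of the correlations. They proposed this as the limit for long periods, and expected that limit to describe aperiodic chains. They left the insensitivity to the sequence unexplained.

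In this paper we solve the freezing problem directly for aperiodic chains.

1. The freezing line of the liquid is $\mu=2u$, which depends on the sequence only through its composition. On one side there is no barrier at any distance from a typical conformation. On the other side the freezing is complete (Theorem 1).
2. For weakly correlated ampholytes in a solvent, the liquid free energy is exact in an explicit region which this line crosses (Theorem 2). There the line is a transition of the Gibbs measure itself.
3. For the free chains of [1], with any Markov parameter $0<\pi<1$, an ergodic liquid cannot persist beyond $\beta_f\approx0.93$ (Corollary 3).

Several of our tools are borrowed. The order parameter is that of Franz and Parisi [5], and the use of a planted ensemble follows Achlioptas and Coja-Oghlan [6]. Frozen states were analyzed in that way for locked constraint problems [7] and for the symmetric perceptron [8,9]. Second moments of Hamilton cycles go back to [10]. Multiplicativity of norms was used to bound second moments in [11], and Appendix C adapts the argument for nonnegative tensors of [12]. We know of no earlier determination of the freezing line in a solvent.

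Section II defines the model and recalls the liquid solution. Section III states the freezing criterion, and Section IV derives it. Section V treats the ampholyte, and Section VI discusses what remains open. Three appendices contain the technical parts of the proofs.

## II. Heteropolymers on the Bethe lattice

### A. The model

Let $G$ be a uniformly random simple $(k+1)$-regular graph on $V$ sites, with $k\ge2$. The chain has $N=\lfloor\rho V\rfloor$ monomers, with $0<\rho<1$. Its sequence $\sigma_1,\dots,\sigma_N$ is a stationary Markov chain on a finite alphabet of at least two letters. The transition probabilities are positive and the stationary law is $\nu$. The interaction matrix $E$ is symmetric and has distinct rows. Voids have type $0$, with $E_{0x}=0$.

A *conformation* $\omega$ puts the monomers on distinct sites $\omega(1),\dots,\omega(N)$ and declares at most $K$ bonds broken. Every unbroken bond must lie on an edge of $G$, and these edges form the backbone. The energy $H(\omega)$ is the sum of $E_{xy}$ over all other edges, where $x,y$ are the types of the endpoints. For $\beta>0$ we put
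$$W(\omega)=e^{-\beta H(\omega)},\qquad Z=\sum_\omega W(\omega).$$
The case $K=0$ is the single self-avoiding chain of [1]. We allow any $K=o(V/\log V)$.

Averages over $G$ are taken in the configuration model, a uniform pairing of half-edges. There a conformation also specifies its backbone half-edges. The pairing is simple with probability bounded below, so statements of probability $1-o(1)$ carry over to $G$.

### B. The liquid solution

Per site, the half-edges off the backbone number $m_0=(k+1)(1-\rho)$ at voids and $m_\sigma=(k-1)\rho\nu_\sigma$ at monomers of type $\sigma$. Let $m=\sum_xm_x$. Among symmetric probability matrices $t$ with marginals $m_x/m$, let $J$ be the maximum of
$$-\beta\sum_{x,y}t_{xy}E_{xy}-\sum_{x,y}t_{xy}\log\frac{m^2t_{xy}}{m_xm_y}.$$
By strict concavity the maximizer is unique. It has the form $t_{xy}\propto p_xp_ye^{-\beta E_{xy}}$ for a positive probability vector $p$. We define
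$$\Psi_y=\sum_xp_xe^{-\beta E_{yx}},\qquad P_y(x)=p_xe^{-\beta E_{yx}}/\Psi_y .$$
Thus $P_y$ is the law of the type of an off-backbone neighbor of a site of type $y$, and $P_0=p$.

We count positions, backbone half-edges and pairings with Stirling's formula. For every sequence of composition $\nu+o(1)$ this gives $\mathbb E_GZ=e^{V\phi+o(V)}$, with
$$\phi(\rho)=-(1-\rho)\log(1-\rho)+\rho\log[k(k+1)]+\tfrac m2(\log m+J)-\tfrac{k+1}2\log(k+1).\tag{1}$$
Broken bonds contribute only $V^{O(K)}=e^{o(V)}$. Edge counts that deviate macroscopically from $t$ contribute an exponentially small fraction. The chemical potential and the energy per monomer are given by
$$-\beta\mu=\phi'(\rho)=\log(kp_0)+(k-1)\sum_\sigma\nu_\sigma\log\Psi_\sigma,\qquad u=\frac{k-1}2\sum_{\sigma,x}\nu_\sigma P_\sigma(x)E_{\sigma x}.\tag{2}$$
This is the liquid solution of [1, Appendix A].

## III. The freezing transition

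### A. Order parameter

Let $\Delta(\omega,\omega')$ be the number of monomers $a$ with $\omega'(a)\ne\omega(a)$. The cumulative Franz–Parisi entropy of $\omega$ is
$$\Phi_\omega(q)=\frac1N\log\sum_{\omega':\,\Delta(\omega,\omega')\le qN}\frac{W(\omega')}{W(\omega)} .$$
Choosing the moved monomers, the breaks and the steps of $\omega'$ gives the elementary bound
$$0\le\Phi_\omega(\varepsilon)\le O(\varepsilon\log(1/\varepsilon))+o(1).\tag{3}$$

We say that a property holds *typically* if, for some $\epsilon>0$ and with probability tending to one over $(\sigma,G)$, the conformations without it have total weight at most $e^{V(\phi-\epsilon)}$. Whenever the liquid free energy is exact, typical conformations carry all but an exponentially small part of the Gibbs measure.

### B. The criterion

Let $D_\sigma=(k-1)\,\mathrm{KL}(P_\sigma\|p)$, where KL is the relative entropy. By (2),
$$\Gamma:=\log(kp_0)-\sum_\sigma\nu_\sigma D_\sigma=\beta(2u-\mu).\tag{4}$$
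The first term is the growth rate of paths through the voids. The second is the price per monomer of leaving an environment adapted to it. The same balance defines weak disorder for directed polymers on trees [13].

**Theorem 1.**

*(i) If $\Gamma>0$, then for every $\delta>0$, typically*
$$\Phi_\omega(q')-\Phi_\omega(q)\ge\Gamma\,(q'-q)-\delta\qquad\text{for all }0\le q\le q'\le1 .$$

*(ii) If $\Gamma<0$, there are $\varepsilon_0,c_1>0$ such that for every $\varepsilon_1\in(0,\varepsilon_0)$, typically*
$$\sum_{\omega':\,\Delta(\omega,\omega')=n}W(\omega')\le e^{-c_1n}\,W(\omega)\qquad\text{for all }\varepsilon_1N\le n\le\varepsilon_0N .$$

In case (i) the weight increases with distance all the way to $q=1$. There is no metastable state in which a positive fraction of the monomers stays pinned.

In case (ii), two typical conformations are either closer than $\varepsilon_1N$ or farther than $\varepsilon_0N$. For $2\varepsilon_1<\varepsilon_0$ they therefore form well separated clusters. By (3), the internal entropy of a cluster vanishes as $\varepsilon_1\to0$. We call such conformations *frozen*.

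Frozen conformations are also dynamical traps. Consider any Markov dynamics that preserves the Gibbs measure and moves at most $\varepsilon_0N/2$ monomers per step. Started from $\omega$, it lies in a set $\mathcal S$ at any given time with probability at most $W(\mathcal S)/W(\omega)$. It therefore needs an exponentially long time to reach distance $\varepsilon_0N/2$.

For $\Gamma<0$ we obtain an unconditional alternative. Either $Z$ is exponentially smaller than its liquid value, or the Gibbs measure is concentrated on frozen conformations. In neither case is the polymer an ergodic liquid.

## IV. Methods to study the neighborhood of a conformation

### A. Rearrangements

Let $S(\omega,\omega')$ be the set of moved monomers, and let $M_0=N/\sqrt{\log N}$. Call a set of monomers *coarse* if it is a union of at most $M_0+1$ intervals. There are $e^{o(N)}$ coarse sets. The next two lemmas are proved in Appendix A.

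**Lemma 1.** *Typically, $S(\omega,\omega')$ has at most $M_0$ intervals for every $\omega'$.*

**Lemma 2.** *There is $c_0>0$ with the following property. For every $\delta>0$ there is $\varepsilon_0>0$ such that, for each $\varepsilon_1\in(0,\varepsilon_0)$, typically*
$$\sum_{\Delta(\omega,\omega')=n}W(\omega')\le W(\omega)\,e^{n[\max(\Gamma,-c_0)+\delta]}\qquad\text{for all }\varepsilon_1N\le n\le\varepsilon_0N .$$

Theorem 1(ii) follows at once.

### B. Releasing a window

For a set $A$ of monomers, let $Z_\omega(A)$ be the total weight of the conformations that place $A$ where $\omega$ does.

**Lemma 3.** *Let $\delta>0$, let $\varepsilon$ be small enough, and let $I$ be an interval of $n=\varepsilon N+O(1)$ monomers. Typically $Z_\omega(I^c)\ge W(\omega)e^{n(\Gamma-\delta)}$.*

*Proof.* Fix the positions of $I^c$. A conformation violating the claim carries more than a fraction $e^{-n(\Gamma-\delta)}$ of the weight compatible with these positions. Hence there are at most $e^{n(\Gamma-\delta)}$ violators.

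Let $\omega^\circ$ be $\omega$ with the monomers of $I$ deleted. By (A3), with $S=T=I$, typically $W(\omega)\le W(\omega^\circ)e^{-2\beta un+\delta n/4}$. Let $Z^\circ$ be the partition function of the shortened sequence, with one more break allowed. The violators that satisfy this energy bound have total weight at most
$$e^{n(\Gamma-2\beta u-3\delta/4)}Z^\circ .$$
For small $\varepsilon$, (1) gives $\mathbb E_GZ^\circ\le e^{V\phi-n\phi'+\delta n/4}$. Since $\Gamma-2\beta u=\phi'$, the expected weight of these violators is at most $e^{V\phi-\delta n/2}$. Markov's inequality concludes the proof. ∎

### C. Absence of barriers

*Proof of Theorem 1(i).* Divide the chain into a bounded number of windows $I$ of length $n=\varepsilon N+O(1)$, with $\varepsilon$ small. Let $A$ be coarse and put $T=A\cap I$.

Under the Gibbs measure $\mathcal P$ of any graph, the ratio
$$\mathcal P(\omega_T\mid\omega_{A\setminus I})\,/\,\mathcal P(\omega_T\mid\omega_{I^c})$$
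has mean at most one. Indeed, given $\omega_{I^c}$, the denominator cancels against the law of $\omega_T$. Markov's inequality and a union bound show that typically, for all coarse $A$ and all windows,
$$\frac{Z_\omega(A)}{Z_\omega(A\setminus I)}\le e^{\delta n}\,\frac{Z_\omega(I^c\cup T)}{Z_\omega(I^c)} .$$

Lemma 3 bounds the last denominator from below. Lemma 2, together with (3) for distances below $\varepsilon_1N$, gives
$$Z_\omega(I^c\cup T)\le W(\omega)e^{(n-|T|)\Gamma+2\delta n}.$$
Hence
$$Z_\omega(A\setminus I)\ge Z_\omega(A)\,e^{\Gamma|A\cap I|-4\delta n}.\tag{5}$$

By Lemma 1, some coarse set $A$ with $|A|\ge(1-q)N$ satisfies $Z_\omega(A)\ge W(\omega)e^{N\Phi_\omega(q)-o(N)}$. Deleting its leftmost elements, we may assume $|A|=\lceil(1-q)N\rceil$. Now remove windows from left to right, for as long as at least $(1-q')N$ elements remain. The set stays coarse, so (5) applies at each step. This gives
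$$\Phi_\omega(q')\ge\Phi_\omega(q)+\Gamma(q'-q)-\Gamma\varepsilon-4\delta-o(1).$$
Both $\delta$ and $\varepsilon$ can be taken arbitrarily small. ∎

## V. An exemplary case: the Markovian ampholyte

We now take $k=5$ and letters $\pm1$, with $E_{\sigma\sigma'}=\sigma\sigma'$. Consecutive letters are equal with probability $\pi\in(0,1)$. We write $r=2\pi-1$, $c=\cosh\beta$ and $\kappa=\sinh\beta$.

### A. Exactness of the liquid free energy

Substitute $p=(1,w/2,w/2)/(1+w)$ in Section II B, and put $w_l=1+\frac52w+\frac32cw^2$. One finds
$$\rho=1-\frac{1+w}{w_l},\qquad z:=e^{\beta\mu}=\frac{(1+w)^5}{5(1+wc)^4},\qquad \Lambda:=e^{\phi}z^\rho=\frac{(1+w)^5}{w_l^2},\qquad u=-\frac{2w\kappa}{1+wc}.\tag{6}$$
The same formulas hold for the symmetrized HP model, $E_{\sigma\sigma'}=-\sigma\sigma'$.

The $\Theta$-point is at $c=5/4$. Beyond it, a free chain in equilibrium with the solvent corresponds to the positive root $w_*$ of $\Lambda=1$. For $c\le5/4$ we set $w_*=0$. We consider the stable branch, $w>0$ and $w\ge w_*$, and define
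$$\zeta=zc^2/\Lambda,\qquad\xi=z\kappa^2/\Lambda .$$

**Theorem 2.** *There is an absolute constant $c_2>0$ with the following property. Consider the ampholyte on the stable branch, and suppose that*
$$\text{either}\quad\xi<0.2,\qquad\text{or}\quad\zeta\le0.383\ \text{ and }\ \xi<0.209 .$$
*Then there is $r_0>0$ such that, for $|r|<r_0$ and $K\ge V^{1-c_2}$,*
$$V^{-1}\log Z\to\phi(\rho)\quad\text{in probability.}$$
*The constant $r_0$ is uniform as long as $z$ and $\beta$ stay bounded and $\xi$ stays away from its bound.*

The proof is in Appendices B and C. We show there that $\zeta\le9/20$ always holds. The first condition therefore covers the whole stable branch for $\beta<\frac12\log5\approx0.805$.

### B. The free chain

With $v=\sqrt{1+w}$, the equation $\Lambda=1$ becomes
$$c=\frac{2v^3+4v^2+6v+3}{3(v+1)^2},$$
which increases with $v\ge1$. Differentiating (6) along this line gives $d\log z/dc=-2w/(1+wc)$. So $z$ decreases, while $\zeta=zc^2$ and $\xi=\zeta-z$ increase.

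The same identity reads $d(\beta\mu)/d\beta=u$. Hence $d\Gamma/d\beta=u+2\beta\,du/d\beta<0$, because $|u|$ increases with both $w$ and $\beta$. Direct substitution gives:

| $v$ | $\beta$ | Values |
|---|---|---|
| 1.47 | 0.9306 | $\Gamma=0.018$ |
| 1.48 | 0.9352 | $\Gamma=-0.009$ |
| 1.50 | 0.9443 | $c=1.48,\ \zeta=0.3829,\ \xi=0.2081$ |

Theorems 1 and 2 now yield the following.

**Corollary 3.** *Along the coexistence line of the free chain, $\Gamma$ has a unique zero $\beta_f$, and $0.930<\beta_f<0.936$.*

*(a) For both interactions, every $\pi\in(0,1)$, every allowed $K$ (including $K=0$) and every $\beta>\beta_f$, either $Z$ is exponentially below its liquid value or the Gibbs measure is frozen.*

*(b) For the ampholyte with $|r|<r_0$ and $K\ge V^{1-c_2}$, the free energy equals the liquid one for $\beta_\Theta<\beta\le0.944$. Equilibrium conformations have no extensive barrier for $\beta<\beta_f$, and they are frozen for $\beta_f<\beta\le0.944$.*

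At $\beta_f$ the density is about $0.69$, and the entropy per monomer is $\beta(u-\mu)\approx0.87$. In case (b) the transition is therefore purely dynamic. The free energy has no singularity, and the Gibbs measure splits into exponentially many frozen states.

## VI. Discussion and conclusion

For aperiodic chains, the insensitivity of freezing to the sequence is exact and has a simple cause. An extensive rearrangement must move long stretches of chain, which sample only the composition. Sliding along the old backbone costs energy for every Markovian sequence. The only possible escape is through the voids, and (4) measures whether it pays. On the coexistence line, freezing occurs at $\mu=2u$, whereas the entropy crisis occurs at $\mu=u$.

Corollary 3 shows that $1.23$ is not the freezing point of aperiodic chains. It does not contradict the computation of [1] at period 20.

Our results have three limitations.

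- Theorem 2 covers a neighborhood of $\pi=1/2$ whose size we have not made explicit.
- It needs a vanishing fraction of broken bonds. For $K=0$ the proof gives the lower bound on $Z$ only with subexponentially small probability.
- We have not treated the soft glass or the static transition. A soft glass biases the type of a site without pinning individual monomers, so it is not excluded by $\Gamma>0$.

## Appendix A: Counting rearrangements

Given $\sigma$, the *planted law* weights each pair (pairing, $\omega$) by $W(\omega)$. By Markov's inequality, a property holds typically if its failure has exponentially small planted probability, averaged over a set of sequences of probability $1-o(1)$. We fix $\omega$ and only count failures on simple graphs.

We use two small constants, $\iota$ and then $\varepsilon_0$. The symbol $\eta$ denotes quantities that can be made arbitrarily small by choosing them in this order. Constants $C$ depend only on the model.

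We may condition on off-backbone edge counts within relative error $\varepsilon_0$ of their liquid values. The pairing is then uniform given these counts. Suppose $O(\varepsilon_0N)$ edges have been exposed. A free half-edge of type $y$ is then joined to a given free half-edge of type $x$ with probability
$$(1+O(\varepsilon_0))\,P_y(x)/(m_xV).\tag{A1}$$

### 1. Pieces

Let $S=S(\omega,\omega')$ have $n$ elements and $M$ intervals. An unbroken bond of $\omega'$ is *old* if it lies on the backbone of $\omega$, and *fresh* otherwise. Cut $\omega'$ at all bonds that are not old. Each piece is either a single monomer on a void of $\omega$ (a *solvent piece*), or has the form $\omega'(a)=\omega(j\pm a)$.

Call a piece *anchored* if it contains a monomer outside $S$. A piece containing two such monomers is entirely unmoved. Also, at most $2K$ bonds inside $S^c$ are not old. Hence the number of anchored pieces lies between $M-1$ and $M+1+2K$. Let $R$ count the pieces that are neither solvent nor anchored.

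A *plan* specifies the positions, the breaks and the fresh half-edges of $\omega'$. It is realized if its fresh edges are present. Given $S$, the cuts and half-edges can be chosen in $C^ne^{o(N)}$ ways. An anchored piece then has at most $2$ placements, a solvent piece at most $V$, and any other piece at most $2n$. All but $K+1$ pieces are preceded by a fresh bond. Finally, there are at most $2^nN^M/M!$ choices of $S$.

Suppose that $F$ prescribed edges are present with probability at most $(C/V)^F$. Then the expected number of realized plans with given $n,M,R$ is at most
$$C^ne^{o(N)}\,(n/V)^R/M!\,.\tag{A2}$$
The supposition is true for the uniform pairing. Since $C^{-N}\le W\le C^N$, it is true for the planted law up to a factor $C^N$. Summing over $M>M_0$ proves Lemma 1.

For $n\le\varepsilon_0N$, (A1) removes the extra factor. Thus for $\varepsilon_1N\le n\le\varepsilon_0N$ we may also assume $R\le\iota n/10$, provided $\varepsilon_0$ is small.

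### 2. Typical environments

Put $L_y(x)=\log[P_y(x)/p_x]$. Let $\ell_b$ be the sum of $L_{\sigma_b}(x)$ over the off-backbone neighbors of $\omega(b)$, where $x$ is the neighbor's type.

Consider all coarse $S$ with $\varepsilon_1N\le n\le\varepsilon_0N$, and all $T\subset S$ having at most $\iota n$ intervals. Typically, for all of them,
$$\begin{gathered}\big|\#\{b\in T:\sigma_b=y\}-\nu_y|T|\big|\le\eta n\ \text{ for every letter }y,\qquad\Big|\sum_{b\in T}(\ell_b-D_{\sigma_b})\Big|\le\eta n,\\ \text{at most }\eta n\text{ off-backbone edges lie inside }\omega(S).\end{gathered}\tag{A3}$$
For fixed $(S,T)$, each bound fails with probability at most $2e^{-\eta^2n/C}$, by Azuma's inequality. For the first bound, reveal the Markov chain along $T$. For the others, expose half-edges using (A1). The number of pairs $(S,T)$ is $\exp[O(\iota\log(1/\iota))n+o(N)]$, so the union bound applies. The first condition involves $\sigma$ alone.

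### 3. Proof of Lemma 2

Fix $S$, and consider plans with $M\le M_0$ and $R\le\iota n/10$. Let $n_0$ be the number of solvent pieces, and put $n_1=n-n_0$. Split $S=S_0\cup S_1$ according to whether $\omega(b)$ is vacated or reused by $\omega'$, so that $|S_0|=n_0$. Let $S_1'$ be the set of moved monomers that land on $\omega(S_1)$. Each of $S_0,S_1,S_1'$ has at most $\iota n$ intervals.

*Entropy.* There are $O(\iota n)$ non-solvent pieces, so the division into pieces can be chosen in $e^{\eta n}$ ways. A solvent piece that follows another by a fresh bond has $(1-\rho)V$ positions and $k(k+1)$ choices of half-edges for that bond. By (A1) it contributes $kp_0(1+O(\varepsilon_0))$. Every other piece that follows a fresh bond contributes $O(1)$, and the breaks contribute $e^{o(N)}$. The realization probabilities of these plans therefore have upper bounds, independent of $\sigma$, whose sum is at most
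$$(kp_0)^{n_0}e^{\eta n}.\tag{A4}$$

*Energy.* Let $U=\omega(S)\cup\omega'(S)$. Apart from $O(\iota n)$ exceptions, each site of $U$ has exactly $k-1$ *side* half-edges, which belong to neither backbone. Let $y,y'$ be the types of the site in $\omega,\omega'$. A side edge leading to a site of type $x$ outside $U$ contributes $\beta(E_{yx}-E_{y'x})$ to $\log[W(\omega')/W(\omega)]$.

We may replace this contribution by $L_{y'}(x)-L_y(x)$. The terms $\log\Psi$ cancel up to the exceptional sites, because $U$ holds the same monomers in both conformations. Exceptional sites and side edges inside $U$ contribute $O(1)$ each.

Let $0<\lambda<1$. On the event (A3), we may multiply the weight ratio by
$$\exp\Big[\sum_{b\in S_0}(\ell_b-D_{\sigma_b})+\lambda\sum_{b\in S_1}(\ell_b-D_{\sigma_b})+2\eta n\Big]\ge1 .$$
Write $d_y=\mathrm{KL}(P_y\|p)$. The factor carried by one side half-edge now has the following mean under $P_y$.

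- At a vacated site it is $e^{-d_y}$.
- At a solvent piece it is $\sum_xp_xe^{L_{y'}(x)}=1$.
- At a reused site it is
$$\sum_xP_{y'}(x)e^{\lambda(L_y(x)-d_y)}\le\exp\{\lambda[d_{y'}-d_y-\mathrm{KL}(P_{y'}\|P_y)]+C\lambda^2\}.$$

Condition on the fresh edges and expose the side half-edges one at a time. Each hits $U$ with probability $O(\varepsilon_0)$. By (A1), the means therefore multiply, up to a factor $e^{\eta n}$. The terms $d_{y'}-d_y$ sum to $O(\eta n)$ by (A3). The conditional mean of the weight ratio on the event (A3) is thus at most
$$\exp\Big[-n_0\sum_\sigma\nu_\sigma D_\sigma-\lambda\kappa_0X+C\lambda^2n_1+\eta n\Big].\tag{A5}$$
Here $\kappa_0=\min_{y\ne y'}\mathrm{KL}(P_{y'}\|P_y)$, taken over letters, is positive because the rows of $E$ are distinct. The variable $X$ counts the reused sites whose letter changes.

*The sequence.* The reused sites define $n_1$ pairs $(a,b)$ with $\omega'(a)=\omega(b)$ and $a\ne b$. Each index occurs in at most two pairs, so we can select $n_1/3$ disjoint pairs. Given all other letters, any letter differs from a prescribed one with probability at least some $\eta_0>0$. Therefore
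$$\mathbb E_\sigma e^{-\lambda\kappa_0X}\le[1-\eta_0(1-e^{-\lambda\kappa_0})]^{n_1/3}.$$
For a small fixed $\lambda$ this beats the term $C\lambda^2n_1$, leaving a factor $e^{-c_0n_1}$.

Combining (A4) and (A5) gives $\exp[n_0\Gamma-c_0n_1+\eta n]$. Summing over $n_0$ and $S$ costs $e^{o(N)}$. Markov's inequality now proves Lemma 2. ∎

## Appendix B: The second moment

The upper bound in Theorem 2 follows from (1). For the lower bound, let $Y$ be the partition function of unbroken rings, in which an extra backbone edge joins monomer $N$ to monomer $1$. With high probability $|\sum_a\sigma_a|\le V^{2/3}$. Stirling's formula then gives $\mathbb E_GY\ge e^{V\phi-O(V^{2/3})}$.

We will show that, for an absolute constant $0<c_3\le1/3$ and with high probability over $\sigma$,
$$\mathbb E_GY^2\le\exp[2V\phi+O(V^{1-c_3})].\tag{B1}$$
By the Paley–Zygmund inequality, the event $Y\ge\frac12\mathbb E_GY$ then has probability at least $e^{-O(V^{1-c_3})}$.

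A function of the pairing that changes by at most one under a switching of two edges deviates from its mean by $t$ with probability at most $2e^{-t^2/CV}$ [14, Theorem 2.19]. Apply this to the switching distance from the event above. With high probability that distance is at most $t=V^{1-c_3/3}$.

Each ring of the nearby pairing gives a conformation of $G$ with at most $2t+1$ breaks. This map is at most $C^t$-to-one and changes weights by at most $C^t$. Theorem 2 follows, with $c_2=c_3/4$.

### 1. Removing the sequence

A *loop configuration* makes each site either void, or a spin $s=\pm1$ with two backbone half-edges. Backbone half-edges must be paired with each other. The state of a half-edge is void, (contact, $s$) or (backbone, $s$).

The quantity $Y^2$ is a sum over pairs of loop configurations with $N$ monomers each. The summand is the product of their contact weights times $\mathcal N_1\mathcal N_2$. Here $\mathcal N_i$ counts the ways of reading $\sigma$ around the backbone of replica $i$, and it vanishes unless that backbone is a single cycle. Let $\Pi_i$ be the product of $(1+rss')/2$ over the edges of that backbone.

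Call an edge *shared* if it lies in both backbones. Re-pair the unshared backbone edges of replica $i$ uniformly at random, keeping the number of them between any two joint half-edge states. This preserves the contact weights, $\Pi_1$, $\Pi_2$ and the other backbone. The re-pairings for $i=1,2$ are independent. In $\mathbb E_GY^2$ we may therefore replace $\mathcal N_1\mathcal N_2$ by the product $f_1f_2$ of their averages.

A cycle has $2N$ readings, each of probability $O(\Pi_1)$. Hence $\mathbb E_\sigma f_1\le CN\Pi_1$.

For $f_2$ we need a bound that is uniform in the configuration. The shared edges divide replica 2 into paths, possibly single sites. Call a path *long* if it has more than $R_0=\lfloor\frac13\log_2V\rfloor$ edges. The *type* of the configuration records the edge counts kept fixed above, and the multiset of paths. Each path is recorded with its two terminal joint states, together with its word if it is short, or only its length if it is long.

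Let $f^\circ\ge f_2$ be the average number of readings of $\sigma$ when the interior spins of long paths are ignored. It depends only on $\sigma$ and the type. Summing over the ignored spins gives $\mathbb E_\sigma f^\circ\le CN\Pi^\circ$, where $\Pi^\circ$ is $\Pi_2$ with the edges of long paths omitted.

There are $O(V^{1/3})$ short words, and at most $\sqrt{2N}$ distinct lengths occur. So there are $e^{O(\sqrt V\log V)}$ types. With high probability, $\sigma$ therefore satisfies $f^\circ\le e^{V^{2/3}}\Pi^\circ$ for all types. For such $\sigma$ and $|r|\le0.01$,
$$f_2\le e^{V^{2/3}}\,\Pi_2\,(2.03)^{n_L},\tag{B2}$$
where $n_L$ counts the edges of long paths. A shared cycle makes $f_2$ vanish unless it is the whole backbone. In that case (B2) holds trivially with $n_L=N$.

To make the last factor local, allow each shared edge to be *marked*, with weight $2.05$. Give weight $V^{-c_3}$ to each site having exactly one marked half-edge. Choose $c_3$ so small that $(2.05/2.03)^{R_0}V^{-2c_3}\ge1$. The marking of exactly the long paths then has weight at least $(2.03)^{n_L}$.

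Finally, insert a fugacity $z$ per monomer and drop the constraint on their number. The average of $\mathbb E_GY^2$ over the retained sequences is then at most $e^{O(V^{2/3})}z^{-2N}$ times the mean partition function of a local model with finitely many states.

### 2. Reduction to a polynomial

Consider a local model with site weights $\psi(j_1,\dots,j_6)\ge0$ and edge weights $\mathcal M_{ij}\ge0$. Let $\tilde{\mathcal M}_{ij}=\langle v_i,v_j\rangle$ have nonnegative entries and positive diagonal. Assume that $\tilde{\mathcal M}-\mathcal M$ is positive semidefinite. Then the mean partition function is at most
$$V^{O(1)}\Big[\max_{\|y\|=1}P(y)\Big]^V,\qquad P(y)=\sum_{j_1,\dots,j_6}\psi(j_1,\dots,j_6)\prod_{i=1}^6\langle v_{j_i},y\rangle .\tag{B3}$$

To prove this, fix the fractions $q_j$ of half-edges in each state. The average edge weight is a coefficient of $(x^{\mathsf T}\mathcal Mx)^{3V}$ divided by a multinomial coefficient. For any $x$ that is positive on the support of $q$ and zero elsewhere, it is therefore at most
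$$V^{O(1)}(x^{\mathsf T}\tilde{\mathcal M}x)^{3V}\prod_j(q_j/x_j)^{6Vq_j}.$$
Choose $x$ to maximize $\prod_jx_j^{q_j}$ subject to $x^{\mathsf T}\tilde{\mathcal M}x=1$. Then $q_j/x_j=\langle v_j,y\rangle$ on the support, where $y=\sum_jx_jv_j$ is a unit vector. All the numbers $\langle v_j,y\rangle$ are nonnegative. Summing over site states and over $q$ gives (B3).

Take first $r=0$, and put $\gamma=\sqrt{c-1}$. The edge matrix of one replica is $\mathcal M_+-\kappa\chi\chi^{\mathsf T}$. Here $\mathcal M_+$ is the Gram matrix of the vectors $e_0$ (void), $e_0+\gamma e_1$ (contact) and $e_2$ (backbone) in $\mathbb R^3$. The function $\chi$ equals $s$ on contact half-edges and $0$ on the others.

For two replicas the cross terms are negative semidefinite. We may thus take
$$\tilde{\mathcal M}=\mathcal M_+\otimes\mathcal M_++\kappa^2(\chi\otimes\chi)(\chi\otimes\chi)^{\mathsf T},$$
with one further orthogonal direction for marked half-edges. Its entries are at least $1$ between states that can be paired, and $0$ otherwise.

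The variable of $P$ consists of three vectors $Y_0,Y_1,Y_2\in\mathbb R^3$, a coordinate $\tau$ for $\chi\otimes\chi$, and a coordinate $y_*$ for the marks. We have $P=P_0+O(V^{-c_3})$, where $P_0$ omits sites with exactly one marked half-edge. Distinguishing whether the first replica occupies the site gives
$$P_0=\mathcal T(Y_0)+15z\,Q(Y_2,y_*;\,Y_0+\gamma Y_1,\kappa\tau),\tag{B4}$$
with
$$\mathcal T(y)=y_0^6+15z\,y_2^2\,\bar y^4,$$
$$Q(y,y_*;x,\vartheta)=y_0^2x_0^4+z\big[y_2^2a_4+8y_2\bar yx_2a_3+6\bar y^2x_2^2a_2\big]+2.05\,z\,y_*^2a_4 .$$
Here $\bar y=y_0+\gamma y_1$, $\alpha=x_0+\gamma x_1$, and $a_j=\frac12[(\alpha+\vartheta)^j+(\alpha-\vartheta)^j]$. The three terms in brackets correspond to two, one or no shared edges at the site.

Appendix C proves that for some $\epsilon>0$
$$P_0\le\Lambda^2\Big(\sum_i\|Y_i\|^2+y_*^2+(1-\epsilon)\tau^2\Big)^3.\tag{B5}$$

### 3. Correlated sequences

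For $r\ne0$ the edge matrix of one replica acquires the term $r\chi'\chi'^{\mathsf T}$, where $\chi'$ equals $s$ on backbone half-edges and $0$ on the others. The two-replica matrix acquires finitely many rank-one terms of size $O(|r|)$. Each involves a function that is odd under the spin flip of at least one replica. We add these terms to $\tilde{\mathcal M}$ with positive signs. Each is supported on states that can be paired with one another, so the entries stay nonnegative for small $r$.

This adds coordinates $\tau'$ to $P_0$, with coefficients $O(\sqrt{|r|})$. The polynomial is invariant under both spin flips, so it has no term linear in $(\tau,\tau')$. On the unit sphere, (B5) therefore gives
$$P_0\le\Lambda^2(1-\epsilon\tau^2-\|\tau'\|^2)^3+C\sqrt{|r|}\,(\tau^2+\|\tau'\|^2)\le\Lambda^2$$
for $|r|<r_0$. Now (B3), the identity $\Lambda=e^\phi z^\rho$ and Markov's inequality over $\sigma$ prove (B1).

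## Appendix C: The polynomial inequality

We use Banach's theorem [15]: a symmetric multilinear form on a real Euclidean space has the same maximal absolute value on unit vectors whether or not its arguments are required to coincide. All our polynomials have nonnegative coefficients, so we may take all variables nonnegative.

### 1. One replica

We first show that $\max_{\|y\|=1}\mathcal T(y)=\Lambda$. If $y_2=0$, then $\mathcal T\le1$. At any other maximizer, the Lagrange equations give
$$y\propto\big(1+w',\ \gamma w',\ \sqrt{w'(1+w'c)/2}\,\big).$$
Here $w'>0$ solves $z(w')=z$, and $\mathcal T(y)=\Lambda(w')$, in the notation of (6).

At fixed $\beta$ we have $d\log\Lambda=\rho\,d\log z$, and $dz/dw$ has the sign of $cw+5-4c$. So $\Lambda(w')$ starts at $1$, possibly decreases, and then increases. On the stable branch $\Lambda\ge1$, and any second root has $\Lambda(w')<1$. This proves the claim.

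The maximum of $15y_2^2(1-y_2^2)^2$ on $[0,1]$ is $20/9$. Testing $\mathcal T$ with $(y_0,y_1)\propto(1,\gamma)$ therefore gives $\zeta\le9/20$. We define
$$h=\sqrt{9\Lambda/(20z)}\ \ge c>\gamma^2 .$$

### 2. A convexity principle

Let $F(X,A)$ be convex, and nondecreasing in $A$. Evaluate it at
$$X=x_0^2,\qquad A=(x_0+\gamma x_1)^2+h\theta,$$
where $x_0,x_1,\theta\ge0$ and $x_0^2+x_1^2+\theta=B$ is fixed. *Its maximum is attained either at $\theta=0$ or at $(X,A)=(0,hB)$.*

Indeed, at fixed $x_0$ the function $A$ is concave in $x_1$, with its peak at $x_1=\gamma x_0/(h-\gamma^2)$. If this point is out of range, the best choice is $\theta=0$. Otherwise $X$ lies in an interval $[0,X_1]$, on which the optimal $A$ is affine in $X$, and $\theta=0$ at $X_1$. Convexity then puts the maximum at an endpoint.

### 3. The second replica

According to the hypothesis of Theorem 2, choose one row of constants:

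| $\hat\zeta$ | $\hat\xi$ | $\lambda$ | $\varrho$ | $b_1$ | $b_2$ |
|---|---|---|---|---|---|
| 0.45 | 0.2 | 9/4 | 10/3 | 0.2 | 0.089 |
| 0.383 | 0.209 | 2.15 | 2.5 | 0.193 | 0.098 |

Then $\zeta\le\hat\zeta$ and $\xi<\hat\xi$. Both rows satisfy $\lambda\hat\xi\le9/20$, $b_1\ge\hat\xi\sqrt{20\hat\zeta/9}$ and $b_2\ge20\hat\xi^2/9$. Put $g^2=\frac{20}9\hat\xi h$, so that $\lambda g^2\le h$. We claim that
$$Q(y,y_*;x,\vartheta)\le\Lambda\,(\|y\|^2+y_*^2)\,(\|x\|^2+\vartheta^2/g^2)^2 .\tag{C1}$$

Normalize $\|x\|^2+\theta=1$, where $\theta=\vartheta^2/g^2$. Since $\alpha^2\le c(1-\theta)$,
$$\tfrac z\Lambda\alpha^4\le\hat\zeta(1-\theta)^2,\qquad\tfrac z\Lambda\alpha^2\vartheta^2\le b_1\theta(1-\theta),\qquad\tfrac z\Lambda\vartheta^4\le b_2\theta^2 .$$
Recall that $a_3=\alpha^3+3\alpha\vartheta^2$ and $a_4=\alpha^4+6\alpha^2\vartheta^2+\vartheta^4$. Maximizing quadratics in $\theta$ gives, for both rows,
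$$za_4\le0.485\,\Lambda,\qquad z(4\alpha a_3+\varrho a_4)\le\varrho\Lambda .\tag{C2}$$
The maxima, divided by $\Lambda$, are at most $0.485$ and $3.3$ in the first row, and $0.44$ and $2.496$ in the second. The first inequality handles the $y_*^2$ term of $Q$, since $2.05\times0.485<1$.

The rest of $Q$ is a quadratic form in $y$. Suppose its top eigenvalue exceeds $\Lambda$, and let $y\ge0$ be a unit eigenvector. The $y_2$ component of the eigenvalue equation gives $(\Lambda-za_4)y_2\le4zx_2a_3\bar y$. By (C2), $\alpha y_2\le\varrho x_2\bar y$.

Put $A=\alpha^2+\lambda\vartheta^2$. Replacing $a_j$ by $A^{j/2}$ increases the bracket in $Q$ by at least
$$\vartheta^2\big[(2\lambda-6)(\alpha y_2)^2+(12\lambda-24)(\alpha y_2)(x_2\bar y)+(6\lambda-6)(x_2\bar y)^2\big].$$
This is nonnegative. Indeed, the concave function $(2\lambda-6)t^2+(12\lambda-24)t+6\lambda-6$ is positive at $t=0$, and at $t=\varrho$ it equals $5/6$ or $0.775$ in the two rows.

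The eigenvalue is therefore at most
$$y_0^2X^2+z\big[y_2^2A^2+8y_2\bar yx_2A^{3/2}+6\bar y^2x_2^2A\big],\qquad X=x_0^2,\quad A\le\alpha^2+h\theta .$$
Apply the convexity principle with $B=1-x_2^2$. There are two cases.

- At $\theta=0$, the expression is the multilinear form of $\mathcal T$ evaluated at $(y,y,x,x,x,x)$. By Banach's theorem it is at most $\Lambda$.
- At $(X,A)=(0,hB)$, we use $\bar y^2\le h(1-y_2^2)$. The expression is then bounded by the multilinear form of $15zh^2t_1^2t_2^4$ at unit vectors of $\mathbb R^2$. This is at most $\frac{20}9zh^2=\Lambda$.

Both cases contradict the supposition, which proves (C1).

### 4. The first replica

Insert (C1) in (B4), and use $\kappa^2/g^2=h\xi/\hat\xi$. Put
$$x_0=\|Y_0\|,\qquad x_1=\|Y_1\|,\qquad x_2^2=\|Y_2\|^2+y_*^2,\qquad\theta=(\xi/\hat\xi)\tau^2 .$$
The triangle inequality gives
$$P_0\le\Lambda\Big\{x_0^6+15z\,x_2^2\big[(x_0+\gamma x_1)^2+h\theta\big]^2\Big\}.$$
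Normalize $\|x\|^2+\theta=1$ and apply the convexity principle once more. At $\theta=0$ the braces equal $\mathcal T(x)\le\Lambda$. At the other endpoint they equal $15zh^2x_2^2(1-x_2^2)^2\le\Lambda$. This proves (B5) with $\epsilon=1-\xi/\hat\xi$, and completes the proof of Theorem 2. ∎
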